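\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\GC}{\mathsf{GC}}
\newcommand{\OGC}{\mathsf{OGC}}
\newcommand{\PGC}{\mathsf{PGC}}
\newcommand{\hOGC}{\widehat{\OGC}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\lon}{\longrightarrow}

\begin{document}

\title{The oriented graph complex via a double complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Merkulov, Willwacher and Wolff that the dg Lie
algebras of graphs $\GC_d^0$ and $\OGC_{d+1}^0$ are quasi-isomorphic. They turn out to be the
vertical and the horizontal cohomology of one double complex which carries a Lie bracket.
\end{abstract}

\maketitle

\section{\bf Introduction}

Kontsevich's graph complex \cite{Ko} is a dg Lie algebra built from connected undirected graphs.
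Its bracket inserts one graph into the vertices of another, and its degrees and signs depend on
an integer $d$. We write $\GC_d^0$ for the version without valence conditions, and $\GC_d^2$ for
the subalgebra in which all valences are at least two. Directed graphs without directed cycles
give in the same way the \emph{oriented} graph complexes $\OGC_d^2\subset \OGC_d^0$. The first
family computes the Grothendieck--Teichm\"uller Lie algebra \cite{Wi1}, while the second governs
deformations of the properad of Lie bialgebras \cite{MW}.

\smallskip

Willwacher \cite{Wi2} found that $\GC_d^0$ and $\OGC_{d+1}^0$ have isomorphic cohomology Lie
algebras. \v Zivkovi\'c \cite{Z1,Z2} and Merkulov \cite{Me} gave more direct comparisons of the
underlying complexes. The chain level statement including the brackets is due to Merkulov,
Willwacher and Wolff \cite{MWW}. The purpose of this note is to give a simpler proof of it.

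\subsection{Main Theorem}\label{main}
{\em Let $d$ be any integer. There are a dg Lie algebra of graphs $\hOGC_{d,d+1}$, graded by loop
order, and quasi-isomorphisms of dg Lie algebras
$$
\GC_d^0 \stackrel{\pi_1}{\longleftarrow} \hOGC_{d,d+1} \stackrel{\pi_2}{\lon} \OGC_{d+1}^0
$$
which both preserve the loop order.}

\smallskip

Our intermediate algebra differs from that of \cite{MWW}. We enlarge $\OGC_{d+1}^0$ by allowing,
besides its solid directed edges, the dotted edges of $\GC_d^0$. This gives a double complex. The
horizontal differential is the usual splitting of vertices, and the vertical one makes a solid
edge dotted. In loop order $g$,
\begin{itemize}
\item the horizontal cohomology lies in the row with no dotted edges, and equals $\OGC_{d+1}^0$;
\item the vertical cohomology lies in the row with $g$ dotted edges, and equals $\GC_d^0$.
\end{itemize}
We take for $\hOGC_{d,d+1}$ the canonical truncation at the latter row. The double complex is
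studied in \S 3, and the theorem is deduced in \S 4.

\smallskip

The proof in \cite{MWW} uses two colours of vertices and a morphism of 2-coloured operads. Its
Maurer--Cartan element is an infinite series, whose equation rests on calculations from \cite{Me},
and its map $\pi_1$ is treated by three nested filtrations. Here there is one kind of vertex, and
the Maurer--Cartan element is the single edge which already defines $\OGC_{d+1}^0$. The rows are
computed by one explicit homotopy, and the columns by one short exact sequence. No earlier result
on graph cohomology is used.

\smallskip

Several ingredients are borrowed. Solid and dotted edges, with the same vertical differential or
its dual, appear in \cite{Z1,Z2,Me}. Lemma \ref{columns} is, in dual form, the key step of
\v Zivkovi\'c's proof. It is also a homological instance of Hultman's theorem on complexes of
acyclic subgraphs \cite{H} (see also \cite{BW}). Our $\pi_1$ is a transposed version of
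\v Zivkovi\'c's spanning tree map, with different weights. In \cite{Z1,Z2,Me}, however, bivalent
vertices are first eliminated, a dotted edge abbreviates a combination of paths of two solid edges,
and the comparison is one of complexes only. The new point is to keep all valences and to treat
dotted edges as independent ones. Then the Lie bracket is present from the start, and simply
\emph{setting dotted edges to zero} is a quasi-isomorphism (Lemma \ref{rows}). The homotopy which
shows this is a variant of the usual one for strings of bivalent vertices, cf.\ \cite{Wi1}. An
auxiliary type of edge is adjoined and projected away, for another purpose, in \cite{KWZ}.

\subsection{Some notation}\label{notation}
The ground field $\K$ has characteristic zero, so taking coinvariants of a finite group is exact.
Graphs are finite and, unless stated otherwise, connected. Tadpoles and multiple edges are allowed.
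A graph $G$ has vertex set $V(G)$, edge set $E(G)$ and loop order $g=\#E(G)-\#V(G)+1$. The set of
half-edges at a vertex $v$ is $H(v)$. If $f\colon u\to v$ is an edge with a chosen direction, then
$\bar f\colon v\to u$ is the same edge with the opposite direction. Graded symbols commute
according to the Koszul sign rule.

We use the standard \emph{comparison lemma}: a morphism of first quadrant double complexes which is
a quasi-isomorphism on every row, or on every column, is a quasi-isomorphism of total complexes.

\section{\bf Recollections on graph complexes}

We recall the definitions \cite{Wi1,Wi2}, writing orientations of graphs as words in graded symbols.

\subsection{Kontsevich graph complex}
Given a graph $G$, take a symbol $x_v$ of degree $d$ for each vertex, and symbols
$$
e_f=(-1)^d e_{\bar f}
$$
of degree $1-d$ for each edge. We call edges with such symbols \emph{dotted}. A \emph{word} on $G$
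is a product containing exactly one symbol for each vertex and for each edge. The words on $G$ span
a line $L(G)$, and
$$
\GC_d^0=\prod_G L(G)_{\Aut(G)},
$$
where $G$ runs over isomorphism classes of graphs. The degree $|\Ga|$ of a word $\Ga$ is the total
degree of its symbols minus the degree of one vertex symbol.

Let $\Ga$ and $\Ga'$ be words on $G$ and $G'$. For $v\in V(G)$ write $\Ga=Wx_v$, so that $W$ has
total degree $|\Ga|$, and put
\begin{equation}\label{insertion}
\Ga\circ_v\Ga'=\sum_{\phi\colon H(v)\to V(G')} W\,\Ga',
\qquad\qquad
\Ga\circ\Ga'=\sum_{v\in V(G)}\Ga\circ_v\Ga'.
\end{equation}
The summand indexed by $\phi$ is a word on the graph obtained by replacing $v$ with $G'$ and
attaching each $i\in H(v)$ to $\phi(i)$. The product $\circ$ is pre-Lie, because its associator is
the sum of simultaneous insertions at two distinct vertices. Its graded commutator is the Lie
bracket. The differential is $[\ga_0,\ ]$, where
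$$
\ga_0=\tfrac12\, e_f x_u x_v
$$
lives on the graph with two vertices and one edge $f\colon u\to v$. (The factor $\frac12$ is a
normalization. It can be changed by the automorphisms $\Ga\mapsto\lambda^{\#V-1}\Ga$ of the
product $\circ$.)

\subsection{Oriented graph complex}
Now take vertex symbols $y_v$ of degree $d+1$, and for each edge two independent symbols
$a_f$, $a_{\bar f}$ of degree $-d$. We call such edges \emph{solid}. A word in these symbols gives
a direction to every edge, and it is \emph{admissible} if there is no directed cycle of solid
edges. Admissible words modulo isomorphisms of graphs form $\OGC_{d+1}^0$. The product is
(\ref{insertion}) with $y_v$ in place of $x_v$. The differential is $\delta=[\ga,\ ]$ for the
Maurer--Cartan element
$$
\ga=a_f y_u y_v, \qquad f\colon u\to v .
$$

\section{\bf A double complex of partially oriented graphs}

\subsection{Graphs with two types of edges}
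Let $C(G)$ be the span of the admissible words on $G$ in the symbols $y_v$, $a_f$, $e_f$. So each
edge is either solid or dotted, and the solid edges form no directed cycle. In particular tadpoles
are dotted. Let $C^q(G)$ be the part with $q$ dotted edges. The derivation
$$
\p a_f=e_f,\qquad \p e_f=0,\qquad \p y_v=0
$$
makes $C(G)$ into a complex. Put
$$
\PGC_{d+1}=\prod_G C(G)_{\Aut(G)} .
$$
Insertion preserves admissibility, so (\ref{insertion}) defines a pre-Lie product on
$\PGC_{d+1}$ which extends the one on $\OGC_{d+1}^0$. The Leibniz rule for $W\Ga'$ shows that $\p$
is a derivation of this product, for each $v$ and $\phi$ separately. Moreover
$\p\ga=e_fy_uy_v$ vanishes in $\PGC_{d+1}$, since exchanging $u$ and $v$ multiplies this word by
$(-1)^d(-1)^{d+1}=-1$. Hence $\p$ anticommutes with $\delta=[\ga,\ ]$, and $\PGC_{d+1}$ is a dg Lie
algebra with differential $\p+\delta$.

Both differentials preserve the loop order. A word with $n$ vertices, $q$ dotted edges and loop
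order $g$ has degree
$$
(n-1)+q-dg .
$$
So the part of loop order $g$ is, up to a shift, the total complex of a first quadrant double
complex with finite-dimensional entries. Its \emph{rows} have fixed $q$ and differential $\delta$.
Its \emph{columns} have fixed $n$ and differential $\p$.

\smallskip

We need the usual description of $\delta$ by vertex splitting. For $S\subset H(v)$, move the
half-edges in $S$ to a new vertex $u$ and add a solid edge $f\colon u\to v$. On the resulting graph
consider the word
$$
\Ga_{v,S}=(a_fy_u)\,\Ga .
$$
The factor $a_fy_u$ has degree $1$, so $(-1)^{|\Ga|}\Ga\circ\ga=\sum_{v,S}\Ga_{v,S}$. Inserting
$\Ga$ at the head of $\ga$ gives $\sum_v\Ga_{v,\emptyset}$. Inserting it at the tail gives
$\sum_v(-1)^{d+1}a_fy_w\Ga$, where $f\colon v\to w$ ends at a new vertex $w$; exchanging the symbols
$y_v$ and $y_w$ shows that this is $\sum_v\Ga_{v,H(v)}$. Thus, if $\Ga$ has at least one edge,
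\begin{equation}\label{splitting}
-\delta\Ga=\sum_v\ \sum_{\emptyset\neq S\subsetneq H(v)}\Ga_{v,S}.
\end{equation}

\subsection{Lemma}\label{rows}
{\em Every row of $\PGC_{d+1}$ with $q\geq1$ is acyclic.}

\begin{proof}
Let $i$ be a half of a dotted edge of a word $\Ga$, attached to the vertex $v$. Call $i$
\emph{retractable} if $v$ is bivalent and the other half-edge at $v$ is the tail of a solid edge
$f$. In this case write $\Ga=(a_fy_v)\Ga'$ and put $h_i\Ga=\Ga'$, a word on the graph with $f$
contracted. It is admissible, since $f$ is the only solid edge at $v$. If $i$ is not retractable,
put $h_i\Ga=0$.

We apply $h_i$ to the terms of (\ref{splitting}).
\begin{itemize}
\item In a term $\Ga_{v,S}$, the half-edge $i$ is retractable exactly when $S=\{i\}$, and
$h_i\Ga_{v,\{i\}}=\Ga$. This term occurs in (\ref{splitting}) unless $v$ is univalent.
\item In a term $\Ga_{w,S}$ with $w\neq v$, the half-edge $i$ is retractable exactly when it is
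retractable in $\Ga$. If it is, these terms correspond bijectively to all the splittings of
$h_i\Ga$, with $i$ taking the place of the head of $f$. We have
$h_i(\Ga_{w,S})=-(h_i\Ga)_{w,S}$, because two factors of degree $1$ are exchanged.
\end{itemize}
The sum $h=\sum_i h_i$ over all dotted half-edges commutes with isomorphisms of graphs, so it acts
on $\PGC_{d+1}$. We have shown that
$$
-(h\delta+\delta h)\,\Ga=N(\Ga)\,\Ga ,
$$
where $N(\Ga)$ counts the dotted half-edges at vertices of valence at least two. If $q\geq 1$ and
$N(\Ga)=0$, then by connectedness $\Ga$ is a single dotted edge between two vertices, that is,
$\Ga=\pm\p\ga=0$. So on a row with $q\geq1$ the null-homotopic chain map $h\delta+\delta h$ is
invertible.
\end{proof}

Turning to the columns, note that $z_f=a_f-(-1)^da_{\bar f}$ is $\p$-closed. Hence every spanning
tree $T$ of a graph $G$ of loop order $g$ gives a cocycle, defined up to sign,
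$$
z_T=\prod_{f\notin T}e_f\ \prod_{f\in T}z_f\ \prod_{v}y_v\ \in\ C^g(G).
$$

\subsection{Lemma}\label{columns}
{\em For any spanning tree $T$ of $G$, the class of $z_T$ is a basis of $H(C(G),\p)$.}

\begin{proof}
The vertex symbols play no role here. Let $A(G)$ be the complex obtained by omitting them; it makes
sense for disconnected graphs too. For an edge $f$ with distinct ends, consider the chain maps
$$
0\lon A(G/f)\stackrel{\cdot z_f}{\lon} A(G)\lon A(G\setminus f)\otimes\K\langle a_f,e_f\rangle\lon0 ,
$$
the second of which substitutes $(-1)^da_f$ for $a_{\bar f}$. To see that the sequence is exact,
fix an admissible word $W$ on $G\setminus f$. Then $We_f$ is admissible. So is at least one of
$Wa_f$ and $Wa_{\bar f}$, since $W$ cannot contain solid directed paths between the ends of $f$ in
both directions. Both are admissible exactly when $W$ contains no such path, that is, when $W$ is
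admissible on $G/f$. This proves exactness.

The last complex is acyclic because $\p a_f=e_f$. So multiplication by $z_f$ is an isomorphism on
cohomology. Now contract the edges of $T$ one at a time. What remains is one vertex with tadpoles,
whose complex is the line spanned by $\prod_{f\notin T}e_f$.
\end{proof}

\subsection{The dg Lie algebra $\hOGC_{d,d+1}$}\label{truncation}
For a graph $G$ of loop order $g$ let
$$
\widehat C(G)=\bigoplus_{q<g}C^q(G)\ \oplus\ \ker\left(\p\colon C^g(G)\to C^{g+1}(G)\right),
$$
and define
$$
\hOGC_{d,d+1}=\prod_G\widehat C(G)_{\Aut(G)}\ \subset\ \PGC_{d+1}.
$$
By Lemma \ref{columns}, it is spanned by the graphs with fewer dotted edges than loops, their
images under $\p$, and the graphs $z_T$ with a marked spanning tree.

Both $q$ and $g$ are additive under insertion, and $\p$ is a derivation. Hence for
$\alpha\in\widehat C(G)$ and $\beta\in\widehat C(G')$, the summand of $\alpha\circ_v\beta$ indexed
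by any $\phi$ lies in $\widehat C$ of its graph. Also $\ga\in\hOGC_{d,d+1}$, since it is represented
by the cocycle $\frac12z_fy_uy_v$ with $q=g=0$. Therefore $\hOGC_{d,d+1}$ is closed under $\circ$,
$\p$ and $\delta$. It is a dg Lie subalgebra, graded by loop order.

\section{\bf Proof of the Main Theorem}

The words with at least one dotted edge form a dg Lie ideal in $\PGC_{d+1}$, with quotient
$\OGC_{d+1}^0$. Let $\pi_2$ be the composite morphism of dg Lie algebras
$$
\pi_2\colon\ \hOGC_{d,d+1}\hookrightarrow\PGC_{d+1}\lon\OGC_{d+1}^0 .
$$

\subsection{Proposition}\label{pi2}
{\em The morphism $\pi_2$ induces an isomorphism on cohomology.}

\begin{proof}
Fix the loop order. The inclusion is a quasi-isomorphism on columns by Lemma \ref{columns}, and the
projection is a quasi-isomorphism on rows by Lemma \ref{rows}. Apply the comparison lemma to both.
\end{proof}

It remains to construct $\pi_1$. Call an admissible word \emph{rooted at} the vertex $r$ if no
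solid edge starts at $r$, and exactly one solid edge $f(v)$ starts at every other vertex $v$.
Equivalently, its solid edges form a spanning tree directed towards $r$; in particular $q=g$.
Such a word can be written as $Wy_r$, where $W$ is, up to sign, a product of dotted symbols and of
the \emph{blocks} $a_{f(v)}y_v$. Let $\overline W$ be the result of the substitution
$$
a_{f(v)}y_v\ \longmapsto\ e_{f(v)}x_v
$$
in $W$. Both sides have degree $1$, so this is compatible with reordering the factors. We get a map
of degree zero
$$
\rho_r\colon C(G)\lon L(G),\qquad \rho_r(Wy_r)=\overline Wx_r ,
$$
which by definition vanishes on words not rooted at $r$.

\subsection{Lemma}\label{roots}
{\em
\begin{itemize}
\item[(a)] $\rho_r\p=0$.
\item[(b)] The restriction of $\rho_r$ to $\widehat C(G)$ does not depend on $r$, and
$\rho_r(z_T)\neq0$.
\item[(c)] If $\alpha\in\widehat C(G)$, $\beta\in\widehat C(G')$, $v\in V(G)$ and $r\in V(G')$, then
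$\rho_r(\alpha\circ_v\beta)=\rho_v(\alpha)\circ_v\rho_r(\beta)$.
\end{itemize}}

\begin{proof}
(a) Suppose that a term of $\p\Ga$ is rooted at $r$, so that $\Ga$ has one additional solid edge.
That edge does not start at $r$, for otherwise a solid edge would start at every vertex and there
would be a directed cycle. So two solid edges $f,f'$ start at some $v\neq r$, and
$\Ga=a_fa_{f'}y_vWy_r$ with $W$ a product of blocks and dotted symbols, up to sign. Exactly two
terms of $\p\Ga$ are rooted at $r$, and they give
$$
\rho_r(\p\Ga)=\left(e_fe_{f'}+(-1)^de_{f'}e_f\right)x_v\overline Wx_r=0 .
$$

(b) The map $\rho_r$ vanishes for $q<g$ and on coboundaries, so by Lemma \ref{columns} it suffices
to consider $z_T$. Its expansion contains each way of directing $T$ once. Exactly one of them is
rooted at $r$, so $\rho_r(z_T)\neq0$. Let $f\colon s\to r$ be an edge of $T$. The terms rooted at
$r$ and at $s$ differ only in the direction of $f$, and their sum has the form
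$$
Wz_fy_sy_r=W(a_fy_s)y_r+W(a_{\bar f}y_r)y_s .
$$
Hence $\rho_r(z_T)=\overline We_fx_sx_r=\overline We_{\bar f}x_rx_s=\rho_s(z_T)$. As $T$ is
connected, all roots give the same value.

(c) Let $\Ga$ and $\Ga'$ be words occurring in $\alpha$ and $\beta$, and let $m=\#V(G')$. Since
$\Ga'$ has no more dotted edges than loops, it has at least $m-1$ solid edges. If a term of
$\Ga\circ_v\Ga'$ is rooted at $r$, then exactly $m-1$ of its solid edges start in $V(G')$, so these
are just the solid edges of $\Ga'$. It follows that $\Ga'$ is rooted at $r$ and $\Ga$ is rooted at
$v$. Conversely, if $\Ga=Wy_v$ and $\Ga'=W'y_r$ are rooted in this way, then every term $WW'y_r$ is
rooted at $r$, and both sides of the formula equal $\sum_\phi\overline W\,\overline{W'}x_r$.
\end{proof}

By (b), the maps $\rho_r$ restrict to a single map $\widehat C(G)\to L(G)$, which therefore commutes
with isomorphisms of graphs. Passing to coinvariants defines
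$$
\pi_1\colon\ \hOGC_{d,d+1}\lon\GC_d^0 .
$$
Averaging over $r$ gives a plain description: discard all graphs which are not rooted, and in the
others make every edge dotted and divide by the number of vertices.

\subsection{Proposition}\label{pi1}
{\em The map $\pi_1$ is a morphism of dg Lie algebras and induces an isomorphism on cohomology.}

\begin{proof}
By \S\ref{truncation} and Lemma \ref{roots}(b), we may compute $\pi_1$ on each summand of
$\alpha\circ_v\beta$ using any root. So Lemma \ref{roots}(c) shows that $\pi_1$ preserves the
product $\circ$, and hence the bracket. We also have $\pi_1\p=0$ by Lemma \ref{roots}(a), and
$\pi_1(\ga)=\rho_v(\frac12z_fy_uy_v)=\ga_0$. Therefore
$$
\pi_1\left(\p\alpha+[\ga,\alpha]\right)=[\ga_0,\pi_1\alpha].
$$
Regard the part of $\GC_d^0$ of loop order $g$ as a double complex concentrated in the row $q=g$.
Then $\pi_1$ is a morphism of double complexes. Each map $\widehat C(G)\to L(G)$ is a
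quasi-isomorphism, by Lemma \ref{columns} and because $\rho_r(z_T)\neq0$. So $\pi_1$ is a
quasi-isomorphism on columns, and the comparison lemma applies.
\end{proof}

Neither $\pi_1$ nor $\pi_2$ changes the underlying graph, so both preserve the loop order. With
Propositions \ref{pi2} and \ref{pi1} this proves the Main Theorem.

\subsection{Remark}
The condition that all valences are at least two is preserved by $\circ$, by $\p$, by the homotopy
$h$ and, in view of (\ref{splitting}), by $\delta$. So the same proof shows that $\pi_1$ and $\pi_2$
restrict to quasi-isomorphisms of dg Lie algebras
$\GC_d^2\leftarrow\hOGC{}^{\,2}_{d,d+1}\to\OGC_{d+1}^2$, where the middle term is the part of
$\hOGC_{d,d+1}$ satisfying this condition.

\end{document}
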